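\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage{hyperref}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{IntroTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\V{\mathcal V}
\newcommand\A{\mathcal A}
\newcommand\sym{\mathcal S}
\newcommand\SG{\mathfrak S}
\newcommand\bB{\mathbf B}
\newcommand\bH{\mathbf H}
\newcommand\bF{\mathbf F}
\newcommand\bM{\mathbf M}
\newcommand\PP{\mathsf P}
\newcommand\QQ{\mathsf Q}
\newcommand\RR{\mathsf R}
\newcommand\one{\mathbf 1}
\newcommand\Knum{\mathrm K_0^{\mathrm{num}}}
\newcommand\Dc{\mathrm D_{\mathrm c}}
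\newcommand\mate[1]{\langle #1\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rep{rep}
\DeclareMathOperator\hperf{Hperf}

\begin{document}

\title{The Heisenberg category of a category via normal ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gyenge, Koppensteiner and Logvinenko attached a Heisenberg $2$-category to a linear or DG category with a (homotopy) Serre functor and made it act on the symmetric powers of that category. In the smooth and proper case they showed that its numerical Grothendieck group contains the Heisenberg algebra. We give a short proof of these results. The categorical commutation relations arise as the invariant part of a normal ordering isomorphism, and the action on the Fock space is read off from one direct sum decomposition.
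\end{abstract}

\maketitle

\section{Introduction}

Grojnowski and Nakajima \cite{Gr,Na} showed that the cohomology of the Hilbert schemes of points on a surface is the Fock space of a Heisenberg algebra. Khovanov \cite{Kh} and Cautis--Licata \cite{CL} lifted particular Heisenberg algebras to categories of planar diagrams. Krug \cite{Kr} lifted the Heisenberg operators to the derived categories of the symmetric quotient stacks of a smooth projective variety. Gyenge, Koppensteiner and Logvinenko found a common generalisation, and the purpose of this paper is to simplify its proof.

\begin{Theorem*}[Summary of the main results of \cite{GKL}]
Let $\V$ be a $\Hom$-finite graded linear category with a Serre functor, or a smooth and proper DG category. String diagrams labelled by $\V$ define a Heisenberg $2$-category $\bH_\V$, which has a Fock space representation on the symmetric powers of $\V$.
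\end{Theorem*}

We call the two cases \emph{additive} and \emph{DG}. The precise statements are Theorems~\ref{thm1}--\ref{thm3} below.

\subsection{Heisenberg algebras of categories}

Let $\V$ be smooth and proper, and let $\chi$ be the Euler form on its numerical Grothendieck group $L=\Knum(\V)$. The unital Heisenberg algebra $\underline H_\V$ is generated by the coefficients of series
\[
p_a(z)=1+\sum_{n>0}p_a^{(n)}z^n,\qquad q_a(z)=1+\sum_{n>0}q_a^{(n)}z^n\qquad(a\in L).
\]
The relations say that $p_{a+b}=p_ap_b$ and $q_{a+b}=q_aq_b$, that the $p$'s commute with each other, that the $q$'s commute with each other, and that
\begin{equation}\label{eq:heis}
q_a(z)\,p_b(w)=(1-zw)^{-\chi(a,b)}\,p_b(w)\,q_a(z).
\end{equation}
Put $\deg p_a^{(n)}=n=-\deg q_a^{(n)}$. The \emph{idempotent modification} of a unital graded algebra is the linear category with objects $\ZZ$ whose morphisms $M\to N$ are the elements of degree $N-M$. We view it as an algebra by summing its morphism spaces. The algebra $H_\V$ is the idempotent modification of $\underline H_\V$. The Fock space $F_\V$ is the quotient of $\underline H_\V$ by the left ideal generated by the $q_a^{(n)}$ with $n>0$.

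\subsection{Main results}

The bicategory $\bH_\V$ and the categorical Fock space $\bF_\V$ are those of \cite{GKL}; they are constructed in Sections~\ref{sec:H} and~\ref{sec:fock}. The objects of $\bF_\V$ are the symmetric powers $\sym^N\V$. Write
\[
\Lambda=\bigoplus_{N\ge0}\Knum(\sym^N\V)\otimes\kk ,
\]
and let $1\in\Lambda$ be the class of $\kk$ over $\sym^0\V=\kk$. The following are Theorems~1--3 of \cite{GKL}.

\begin{IntroTheorem}\label{thm1}
Let $a$ run over objects whose classes form a basis of $L$. Then $p_a^{(n)}\mapsto[\PP_a^{(n)}]$ and $q_a^{(n)}\mapsto[\QQ_a^{(n)}]$ define an injective algebra map
$\pi\colon H_\V\to\Knum(\bH_\V,\kk)$.
\end{IntroTheorem}

\begin{IntroTheorem}\label{thm2}
There is a homotopy strong $2$-functor $\Phi\colon\bH_\V\to\bF_\V$. It induces an action of $\Knum(\bH_\V,\kk)$ on $\Lambda$ and an embedding $\phi\colon F_\V\to\Lambda$ onto the $H_\V$-submodule generated by $1$.

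In the additive case, the Heisenberg $2$-category acts on the Karoubi envelopes of the categories of $\SG_N$-equivariant objects in $\V^{\otimes N}$.
\end{IntroTheorem}

\begin{IntroTheorem}\label{thm3}
If $\pi$ is an isomorphism, then so is $\phi$, and for all $N\geq 0$
\[
\Knum(\sym^N\V)\cong\bigoplus_{\lambda_1+2\lambda_2+\dots=N}\Sym^{\lambda_1}L\otimes\Sym^{\lambda_2}L\otimes\cdots.
\]
\end{IntroTheorem}

\subsection{The simplifications}

Our argument departs from \cite{GKL} in four places.

\begin{enumerate}[leftmargin=*]
\item The map $\pi$ exists because of a decomposition of $\QQ_a^{(m)}\PP_b^{(n)}$. In \cite[\S6.2]{GKL} an inverse to the decomposition map is written down and verified through recurrences for symmetrised diagrams, using curl relations, dual bases and binomial identities. We symmetrise only at the end. Before symmetrising, the map is a composite of copies of the case $m=n=1$, which is invertible by definition. No inverse is computed, and the Serre functor plays no part.

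\item In \cite[Ch.~7]{GKL} the Serre morphism between the two adjoints of $\QQ_a$ is constructed first, and the relations are checked afterwards. We use the bubble and curl relations to \emph{define} it. The two remaining relations can then be seen summand by summand.

\item The composition in $\bH_\V$ is built in \cite[\S4.6]{GKL} from Shoikhet's refined Drinfeld quotients and Leinster monoids \cite{Sho}. The universal property of the ordinary Drinfeld quotient is enough, and the same few lines handle perfect hulls.

\item Theorem~\ref{thm3} is proved in \cite[\S8.3]{GKL} through a further quotient of $\bH_\V$. We need only the fact that $1$ generates $\Lambda$ over $\Knum(\bH_\V,\kk)$, and we do not discuss that quotient.
\end{enumerate}

\subsection{Relation to earlier results}

The theorems and definitions are due to \cite{GKL}, as are the operators on the Fock space, which generalise those of \cite{Kr}. We also follow \cite{GKL} in passing from functors to bimodules by Keller's method \cite[\S6.4]{Ke}, and in using the Fock space to prove that $\pi$ is injective. No result of \cite{GKL} is assumed. The external inputs are general facts on DG categories, stated in Section~\ref{sec:dg}.

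Theorem~\ref{thm:wick} is a categorical form of Wick's theorem \cite{Wi}, proved with the calculus of mates \cite{KS}. To our knowledge the sequel \cite{GL} already uses a commutation relation which is functorial in the labels of the strands, so we claim no priority for the statement. Brundan \cite{Br} organised Heisenberg categories around the invertibility of one morphism. For $\V=\kk$, Brundan, Savage and Webster \cite{BSW} simplified the proof of the categorical relations in another way, by first computing the Grothendieck ring. For induction and restriction functors, such relations are instances of the Mackey formula; see \cite{GG}.

Describing creation and annihilation by their values on words goes back to Joyal's species \cite{Jo}; see \cite{BD,Fi,MV}. Monoidal DG categories are localised in an $\infty$-categorical setting in \cite[Appendix~A]{TVe}, in the same spirit as Proposition~\ref{prop:extend}.

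\subsection{Structure of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:dg} contain preliminaries. Section~\ref{sec:H} constructs $\bH_\V$, and Section~\ref{sec:structure} proves the commutation relations and defines $\pi$. Section~\ref{sec:fock} constructs the categorical actions. Section~\ref{sec:last} passes to Grothendieck groups and completes the proofs.

\subsection{Notation}

The field $\kk$ is algebraically closed of characteristic $0$, and the Koszul sign rule is in force. For a DG category $\A$ we write $\A(x,y)$ for morphism complexes and $h_y=\A(-,y)$ for representable right modules. The \emph{perfect hull} $\hperf\A$ consists of the h-projective perfect modules, and $\Dc(\A)=H^0(\hperf\A)$. A complex is \emph{finite} if its total cohomology is finite-dimensional. In a $2$-category, juxtaposition denotes $1$-composition and $\circ$ denotes $2$-composition.

\section{Preliminaries}\label{sec:prelim}

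\subsection{Heisenberg algebras}

We recall a standard fact.

\begin{Lemma}\label{lem:weyl}
The algebra $\underline H_\V$ is simple. The module $F_\V$ is irreducible, and as a graded space it is the symmetric algebra on one copy of $L\otimes\kk$ in each positive degree.
\end{Lemma}

\begin{proof}
Write $X=\log p_b(w)=\sum\xi_{b,n}w^n$ and $Y=\log q_a(z)=\sum\partial_{a,n}z^n$, and put $c=-\chi(a,b)\log(1-zw)$. Relation \eqref{eq:heis} says that conjugation by $e^Y$ sends $X$ to $X+c$. The logarithm of this conjugation is $[Y,-]$, and $c$ is central. So \eqref{eq:heis} is equivalent to $[Y,X]=c$, that is, to
\[
[\partial_{a,m},\xi_{b,n}]=\delta_{m,n}\,\chi(a,b)/n.
\]
The other relations say that the $\xi$'s commute and are additive in $b$, and likewise for the $\partial$'s. As $\chi$ is non-degenerate, $\underline H_\V$ is a Weyl algebra and $F_\V$ is its polynomial representation. Commutators with generators reduce any non-zero element of a Weyl algebra to a non-zero scalar, and derivatives do the same to any non-zero polynomial.
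\end{proof}

\subsection{Symmetric powers}

Let $\sym$ be the free symmetric monoidal DG category on $\V$. Its objects are words $x=x_1\dots x_N$ in objects of $\V$, multiplied by concatenation. A \emph{letter} is a position in a word together with its label. We have
\[
\sym(x,y)=\bigoplus_\sigma\bigotimes_i\V(x_i,y_{\sigma(i)}),
\]
where $\sigma$ runs over the bijections from the letters of $x$ to those of $y$. The words of length $N$ form the symmetric power $\sym^N\V=\V^{\otimes N}\rtimes\SG_N$. We set $\sym^N\V=0$ for $N<0$.

For a set $I$ of letters of $x$, let $x_I$ be the subword it spans and $x\setminus I$ the complementary subword. Sorting bijections by the partner of the letter $a$ gives
\begin{equation}\label{eq:laplace}
\begin{aligned}
\sym(x,ay)&=\textstyle\bigoplus_i\V(x_i,a)\otimes\sym(x\setminus i,y),\\
\sym(ay,x)&=\textstyle\bigoplus_i\V(a,x_i)\otimes\sym(y,x\setminus i),
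\end{aligned}
\end{equation}
naturally in $a\in\V$ and $y\in\sym$.

\section{Preliminaries on DG categories}\label{sec:dg}

\subsection{Perfect hulls and quotients of bicategories}

A \emph{quasi-functor} $\A\to\mathcal D$ is a bimodule which sends each object of $\A$ to a $\mathcal D$-module quasi-isomorphic to a representable one. Quasi-functors form a full subcategory $\rep(\A,\mathcal D)$ of the derived category of bimodules. These are the morphism categories of the monoidal $2$-category $\mathbf{Ho}(\mathbf{dgCat})$. We use two universal properties, valid for all DG categories $\A,\mathcal K,\mathcal D$ over a field.

\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item\label{U1} The restriction $\rep(\hperf(\A)\otimes\mathcal K,\mathcal D)\to\rep(\A\otimes\mathcal K,\mathcal D)$ is fully faithful. It is an equivalence if $\mathcal D$ is a perfect hull \cite[Theorems~6.1 and~7.2]{To}.
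\item\label{U2} Let $\A/\mathcal I$ be the Drinfeld quotient by a full subcategory, obtained by adjoining a contraction of each object of $\mathcal I$. The restriction $\rep((\A/\mathcal I)\otimes\mathcal K,\mathcal D)\to\rep(\A\otimes\mathcal K,\mathcal D)$ is fully faithful, and its essential image consists of the quasi-functors which vanish on $\mathcal I\otimes\mathcal K$. If $\A$ is pretriangulated, then $H^0(\A/\mathcal I)$ is the Verdier quotient \cite[1.6.2, 1.6.3 and 3.4]{Dr}.
\end{enumerate}

An \emph{enriched bicategory} $\bB$ is a bicategory enriched over $\mathbf{Ho}(\mathbf{dgCat})$. It has DG categories $\bB(M,N)$, unit objects and composition quasi-functors $\mu$. Its associators and unitors are isomorphisms in $\rep$ satisfying the usual axioms. Every DG bicategory is an example. A $2$-functor is \emph{homotopy strong} if its coherence morphisms are objectwise homotopy equivalences, that is, invertible in $\rep$. An \emph{ideal} is a class of $1$-morphisms which is closed, up to isomorphism, under composition with arbitrary $1$-morphisms on either side.

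\begin{Proposition}\label{prop:extend}
Let $\bB$ be an enriched bicategory. Put either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bB'(M,N)=\hperf\bB(M,N)$, or
\item $\bB'(M,N)=\bB(M,N)/\mathbf I(M,N)$ for an ideal $\mathbf I$.
\end{enumerate}
Then $\bB'$ has a structure of an enriched bicategory, unique up to canonical isomorphism, for which the natural functors $q\colon\bB(M,N)\to\bB'(M,N)$ form a homotopy strong $2$-functor.

A homotopy strong $2$-functor $G\colon\bB\to\mathbf D$ extends to one on $\bB'$ provided that, in case \textup{(a)}, the morphism categories of $\mathbf D$ are perfect hulls, or, in case \textup{(b)}, $G$ vanishes on $\mathbf I$.
\end{Proposition}

\begin{proof}
Apply \ref{U1} or \ref{U2} to one tensor factor at a time. This shows that restriction along any tensor product of the functors $q$ is fully faithful. It also shows that $q\mu$ extends along $q\otimes q$: in case (a) its target is a perfect hull, and in case (b) it vanishes whenever one argument lies in $\mathbf I$. The components of $G$ extend by hypothesis. Choose such extensions, which are unique up to unique compatible isomorphism, and take the units from $\bB$.

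The associators, the unitors and the coherence morphisms of $G$ remain to be given. Each is a morphism between quasi-functors on a tensor product of categories $\bB'(M,N)$, and its restriction to $\bB$ is prescribed. By full faithfulness it exists uniquely, is invertible, and satisfies the axioms which its restriction satisfies.
\end{proof}

When $\mu$ is a DG functor, the extension in (a) is the exterior tensor product of modules followed by extension of scalars along $\mu$.

\subsection{Smooth and proper categories}\label{ssec:smooth}

Let $\A$ be smooth and proper. An $\A$-module is perfect if and only if all its values are finite \cite[Lemma~2.8]{TVa}. The left and right kernels of the Euler form on $\mathrm K_0(\Dc(\A))$ agree \cite[Proposition~4.24]{Ta1}, and the quotient $\Knum(\A)$ is free of finite rank \cite[Theorem~1.2]{Ta2}.

If $\V$ is smooth and proper, then so is $\A=\sym^N\V$. Properness is clear. The bimodule $\A\otimes_{\V^{\otimes N}}\A$ is induced from the diagonal of $\V^{\otimes N}$, so it is perfect. The diagonal of $\A$ is a direct summand of it, by the splitting $\frac1{N!}\sum_\sigma\sigma^{-1}\otimes\sigma$.

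\subsection{Homotopy Serre functors}

A \emph{homotopy Serre functor} on $\V$ is a DG functor $S\colon\V\to\V$ which is a quasi-equivalence, together with quasi-isomorphisms $\theta\colon\V(a,b)\to\V(b,Sa)^*$ strictly natural in $a$ and $b$. Put $\Tr=\theta(\id_a)\colon\V(a,Sa)\to\kk$. Naturality in the two variables gives
\begin{equation}\label{eq:trace}
\theta(\alpha)(\beta)=\Tr(S\alpha\circ\beta)=(-1)^{|\alpha||\beta|}\Tr(\beta\circ\alpha).
\end{equation}
The pair $(S,\theta)$ is part of the input for $\bH_\V$. The next lemma serves only to show that this input is always available.

\begin{Lemma}\label{lem:serre}
Every smooth and proper DG category is Morita equivalent to a DG category $\V$ which has a homotopy Serre functor and satisfies $H^0(\V)\simeq\Dc(\V)$.
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be a cofibrant replacement of the perfect hull. The modules $\mathcal C(a,-)^*$ are perfect and define an invertible quasi-functor $\mathcal C\to\mathcal C$ \cite{Shk}. As $\mathcal C$ is cofibrant, it is represented by a DG functor $S$ \cite[Theorem~4.2]{To}. So $\theta$ exists in the derived category of bimodules, and we must make it strict.

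Replace $\mathcal C$ by the equivalent category with objects $(a,n)$, $n\ge0$, and put $S(a,n)=(Sa,n+1)$. Let $\V\to\mathcal C$ be the functorial semi-free resolution. It is built from the objects by repeatedly adjoining an arrow $g$ with $dg=z$ for each homogeneous cocycle $z$ and each primitive of the image of $z$ in $\mathcal C$. The functor $S$ lifts to $\V$ and sends generators to generators.

Strict bimodule maps $\V\to\V(-,S-)^*$ are functionals on the coend of $\V(-,S-)$, and derived ones are functionals on the derived coend. By the two-term resolution of the diagonal of a free category, these coends are the cokernel and the cone of
\[
1-\rho\colon W\to\textstyle\bigoplus_a\V(a,Sa),\qquad\rho(\beta\circ g)=\pm\,Sg\circ\beta .
\]
Here $W$ is spanned by the paths $a\to Sa$ of positive length, and $g$ is the first arrow of such a path. The map $\rho$ preserves length. On paths of length $\ell$ we have $\rho^\ell=\pm S$, which raises $n$ and so fixes no non-zero vector. Hence $1-\rho$ is injective, and its cone is quasi-isomorphic to its cokernel.
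\end{proof}

In the DG case we fix from now on any smooth and proper $\V$ with the two properties in the lemma. In \cite{GKL}, $\V$ is taken to be a perfect hull.

\section{The DG Heisenberg $2$-category}\label{sec:H}

We recall the graphical calculus of \cite[\S\S5.1--5.2]{GKL}, writing diagrams as formulas.

\subsection{The category $\bH'_\V$: generators}

The strict DG $2$-category $\bH'_\V$ has objects $N\in\ZZ$. Its $1$-morphisms are freely generated by $\PP_a,\RR_a\colon N\to N+1$ and $\QQ_a\colon N\to N-1$ for $a\in\V$. Its $2$-morphisms are generated by the \emph{dots}
\[
\PP_\alpha\colon\PP_a\to\PP_b,\qquad\QQ_\alpha\colon\QQ_b\to\QQ_a,\qquad\RR_\alpha\colon\RR_a\to\RR_b\qquad(\alpha\in\V(a,b)),
\]
which take their degrees and differentials from $\alpha$, and by the following cups, caps, crossings and stars, all closed of degree $0$:
\begin{gather*}
\eta\colon\one\to\QQ_a\PP_a,\quad\varepsilon\colon\PP_a\QQ_a\to\one,\quad
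\eta'\colon\one\to\RR_a\QQ_a,\quad\varepsilon'\colon\QQ_a\RR_a\to\one,\\
s\colon\QQ_a\QQ_b\to\QQ_b\QQ_a,\qquad\star_a\colon\PP_{Sa}\to\RR_a.
\end{gather*}
We name four composites:
\begin{align*}
t&=(\varepsilon\QQ_a\PP_b)\circ(\PP_bs\PP_b)\circ(\PP_b\QQ_a\eta)&&\colon\ \PP_b\QQ_a\to\QQ_a\PP_b,\\
t'&=(\RR_a\QQ_b\varepsilon')\circ(\RR_as\RR_a)\circ(\eta'\QQ_b\RR_a)&&\colon\ \QQ_b\RR_a\to\RR_a\QQ_b,\\
\psi(\alpha)&=(\QQ_a\PP_\alpha)\circ\eta&&\colon\ \one\to\QQ_a\PP_b,\\
\zeta_a&=\varepsilon'\circ(\QQ_a{\star_a})&&\colon\ \QQ_a\PP_{Sa}\to\one.
\end{align*}
With $\QQ$ drawn as a downward strand and $\PP,\RR$ as upward strands, the pictures are
\[
s=\tikz[baseline=2mm,scale=.6]{\draw[<-](0,0)--(1,1);\draw[<-](1,0)--(0,1);}\,,\quad
t=\tikz[baseline=2mm,scale=.6]{\draw[->](0,0)--(1,1);\draw[<-](1,0)--(0,1);}\,,\quad
t'=\tikz[baseline=2mm,scale=.6]{\draw[<-](0,0)--(1,1);\draw[->](1,0)--(0,1);}\,,\quad
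\psi(\alpha)=\tikz[baseline=2mm,scale=.6]{\draw[->](0,1)--(0,.5) arc(180:360:.5)--(1,1);\fill(1,.5) circle(.1) node[right]{$\alpha$};},\quad
\zeta_a=\tikz[baseline=2mm,scale=.6]{\draw[->](1,0)--(1,.5) arc(0:180:.5)--(0,0);\node at (1,.35){$\star$};}.
\]

\subsection{The category $\bH'_\V$: relations}

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} Dots are linear in their labels, identity labels give identities, and $\QQ_\alpha\circ\QQ_\beta=(-1)^{|\alpha||\beta|}\QQ_{\beta\circ\alpha}$. Dots slide through $s$, and $s$ satisfies $s\circ s=\id$ and the braid relation.
\item\label{R2} The cups and caps define adjunctions $\PP_a\dashv\QQ_a\dashv\RR_a$. Dots slide through caps; that is, $\PP_\alpha$ and $\RR_\alpha$ are the mates of $\QQ_\alpha$.
\item\label{R3} Bubble and curl: $\zeta_a\circ\psi(\alpha)=\Tr(\alpha)$ for $\alpha\in\V(a,Sa)$, and\\ $(\QQ_{Sa}\zeta_a)\circ(s\PP_{Sa})\circ(\QQ_a\eta)=0$.
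\item\label{R4} $\RR_\alpha\circ{\star_a}={\star_b}\circ\PP_{S\alpha}$.
\item\label{R5} $t'\circ(\QQ_b{\star_a})\circ t={\star_a}\QQ_b$.
\end{enumerate}

Given \ref{R2}, specifying $\star_a$ is the same as specifying its transpose $\zeta_a$. The curl in \ref{R3} is the transpose of $\zeta_a\circ t$ under $\PP_{Sa}\dashv\QQ_{Sa}$. Transposing \ref{R4} and \ref{R5} under $\QQ\dashv\RR$ as well, we see that \ref{R3}--\ref{R5} are equivalent to
\begin{gather}
\zeta_a\circ\psi=\Tr,\qquad\zeta_a\circ t=0,\label{eq:Z1}\\
\zeta_a\circ(\QQ_\alpha\PP_{Sa})=\zeta_b\circ(\QQ_b\PP_{S\alpha}),\label{eq:Z2}\\
(\QQ_b\zeta_a)\circ(s\PP_{Sa})\circ(\QQ_at)=\zeta_a\QQ_b.\label{eq:Z3}
\end{gather}

\subsection{The category $\bH_\V$: homotopy relations}

Proposition~\ref{prop:extend}(a) gives the enriched bicategory $\hperf\bH'_\V$. Its $1$-morphisms admit cones, images of idempotents and tensor products with finite complexes. In particular, it contains the $2$-morphism
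\begin{equation}\label{eq:mackey}
(\psi,t)\colon\bigl(\V(a,b)\otimes\one\bigr)\oplus\PP_b\QQ_a\longrightarrow\QQ_a\PP_b.
\end{equation}

\begin{Definition}
The \emph{Heisenberg $2$-category} $\bH_\V$ is the quotient of $\hperf\bH'_\V$, in the sense of Proposition~\ref{prop:extend}(b), by the ideal generated by the cones of all the morphisms $\star_a$ and \eqref{eq:mackey}.
\end{Definition}

Its morphism categories are those of \cite[\S5.4]{GKL}. By the uniqueness in Proposition~\ref{prop:extend}, so is the rest of its structure.

\section{Structure of the Heisenberg category}\label{sec:structure}

\subsection{Normal ordering}

For a word $x=x_1\dots x_n$ put
\[
\PP_x=\PP_{x_1}\cdots\PP_{x_n},\qquad\QQ_x=\QQ_{x_n}\cdots\QQ_{x_1},
\]
so that $\PP_x\dashv\QQ_x$. By \ref{R1}, $x\mapsto\QQ_x$ is a contravariant DG functor on $\sym$ which reverses products. Taking mates gives a monoidal DG functor $x\mapsto\PP_x$.

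For $f\in\sym(xu,yv)$, the unit for $x$ and the counit for $v$ define the partial mate
\[
\mate f\colon\ \PP_u\QQ_v\longrightarrow\QQ_x\PP_x\PP_u\QQ_v\xrightarrow{\ \QQ_x\PP_f\QQ_v\ }\QQ_x\PP_y\PP_v\QQ_v\longrightarrow\QQ_x\PP_y.
\]
This construction is natural in all four words. By the interchange law and the triangle identities it respects pasting:
\begin{align}
(\mate f\PP_{y'})\circ(\PP_u\mate g)&=(-1)^{|f||g|}\mate{(\id_y\otimes g)\circ(f\otimes\id_{u'})},&g&\in\sym(vu',y'v'),\label{eq:paste1}\\
(\QQ_{x'}\mate f)\circ(\mate g\QQ_v)&=\mate{(f\otimes\id_{v'})\circ(\id_x\otimes g)},&g&\in\sym(x'u',uv').\label{eq:paste2}
\end{align}
For $\alpha\in\V(a,b)$ and empty $u,v$ we have $\mate\alpha=\psi(\alpha)$. For the transposition $f\colon ab\to ba$ we have $\mate f=t$. Indeed, $\PP_f$ is obtained from $s$ by bending first the strand $b$, which gives $t$, and then the strand $a$. The operation $\mate-$ undoes the second step.

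Let $I$ and $J$ be sets of letters of $x$ and $y$, and let $\gamma\in\sym(x_I,y_J)$. We think of $\gamma$ as a labelled partial matching of $x$ with $y$. Let
\[
\hat\gamma\colon x\,(y\setminus J)\longrightarrow y\,(x\setminus I)
\]
be the morphism of $\sym$ which applies $\gamma$ to the letters in $I$ and carries every other letter to its copy in the target by the identity. The chain maps $\gamma\mapsto\mate{\hat\gamma}$ define
\[
\omega_{x,y}\colon\bigoplus_{I,J}\sym(x_I,y_J)\otimes\PP_{y\setminus J}\QQ_{x\setminus I}\longrightarrow\QQ_x\PP_y.
\]

\begin{Theorem}\label{thm:wick}
The morphism $\omega_{x,y}$ is a homotopy equivalence in $\bH_\V$.
\end{Theorem}

\begin{proof}
We use induction on the total length of $x$ and $y$. If either word is empty, then $\omega_{x,y}$ is the identity. If both have length one, it is \eqref{eq:mackey}.

Suppose that $y=y'y''$ with both factors non-empty. A partial matching of $x$ with $y$ consists of a partial matching $\gamma'\in\sym(x_I,y'_J)$ of $x$ with $y'$ and a partial matching $\gamma''$ of $x\setminus I$ with $y''$. For $f=\hat\gamma'$ and $g=\hat\gamma''$, the right side of \eqref{eq:paste1} is $\mate{\hat\gamma}$, where $\gamma=\gamma'\otimes\gamma''$ is the combined matching. The sign in \eqref{eq:paste1} cancels the sign from interchanging $\gamma'$ and $\gamma''$. Hence
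\[
\omega_{x,y}=(\omega_{x,y'}\PP_{y''})\circ\bigoplus_{I,J}\bigl(\id\otimes\,\PP_{y'\setminus J}\,\omega_{x\setminus I,\,y''}\bigr).
\]
If instead $x=x'x''$ with both factors non-empty, we match $x'$ with $y$ first and then $x''$ with what is left of $y$. Now \eqref{eq:paste2} gives
\[
\omega_{x,y}=(\QQ_{x''}\omega_{x',y})\circ\bigoplus_{I,J}\bigl(\id\otimes\,\omega_{x'',\,y\setminus J}\,\QQ_{x'\setminus I}\bigr).
\]
In either case both factors are homotopy equivalences by induction.
\end{proof}

\subsection{The Heisenberg commutation relations}

The group $\SG_n$ acts on the word $a^n$. Let $\PP_a^{(n)}$ and $\QQ_a^{(n)}$ be the invariants in $\PP_{a^n}$ and $\QQ_{a^n}$, that is, the images of the symmetriser in $\hperf\bH'_\V$. They are homotopy equivalent to the twisted complexes which represent these images in \cite{GKL}.

\begin{Corollary}\label{cor:relations}
In $\bH_\V$ there are isomorphisms $\PP_a^{(m)}\PP_b^{(n)}\cong\PP_b^{(n)}\PP_a^{(m)}$ and $\QQ_a^{(m)}\QQ_b^{(n)}\cong\QQ_b^{(n)}\QQ_a^{(m)}$, and a homotopy equivalence
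\[
\bigoplus_{i=0}^{\min(m,n)}\Sym^i\V(a,b)\otimes\PP_b^{(n-i)}\QQ_a^{(m-i)}\longrightarrow\QQ_a^{(m)}\PP_b^{(n)}.
\]
\end{Corollary}

\begin{proof}
The isomorphisms come from the $\SG_m\times\SG_n$-equivariant symmetry $a^mb^n\cong b^na^m$ in $\sym$.

Now take $x=a^m$ and $y=b^n$. A pair $(\sigma,\tau)\in\SG_m\times\SG_n$ acts on the target of $\omega_{x,y}$ by $\QQ_{\sigma^{-1}}\PP_\tau$. It acts on the source by sending the summand $(I,J)$ to the summand $(\sigma I,\tau J)$, through the restrictions of $\sigma$ and $\tau$ to $I$, $J$ and their complements. Both $\gamma\mapsto\hat\gamma$ and $\mate-$ commute with permuting letters, so $\omega_{x,y}$ is equivariant. Its invariant part is a direct summand of it, hence a homotopy equivalence.

The summands with $|I|=|J|=i$ are permuted transitively, with stabiliser $\SG_i\times\SG_{m-i}\times\SG_i\times\SG_{n-i}$. So they contribute
\[
\sym(a^i,b^i)^{\SG_i\times\SG_i}\otimes\PP_b^{(n-i)}\QQ_a^{(m-i)}
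\]
to the invariants. In turn, $\SG_i\times\SG_i$ permutes the summands $\V(a,b)^{\otimes i}$ of $\sym(a^i,b^i)$ transitively, with the diagonal as stabiliser. Thus the first factor is $\Sym^i\V(a,b)$.
\end{proof}

\subsection{Grothendieck groups}\label{ssec:K}

By \ref{U1} and its version for opposite categories, $x\mapsto\PP_x$ and $x\mapsto\QQ_x$ extend to quasi-functors $E\mapsto\PP_E$ and $E\mapsto\QQ_E$ on $\hperf(\sym^n\V)$, the second contravariant.

\begin{Definition}[{\cite[\S6.4]{GKL}}]
The algebra $\Knum(\bH_\V,\kk)$ is the quotient of $\bigoplus_{M,N}\mathrm K_0(\bH_\V(M,N))\otimes\kk$ by the two-sided ideal generated by the classes $[\PP_E]$ and $[\QQ_E]$ with $[E]\in\ker\chi$.
\end{Definition}

Here $\mathrm K_0$ may be taken before or after splitting idempotents. The proofs are the same, since Proposition~\ref{prop:extend}(a) extends the composition, and the $2$-functor $\Phi$ below, to $\hperf\bH_\V$.

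The construction is unchanged when the same integer is added to all objects. Hence $\Knum(\bH_\V,\kk)$ is the idempotent modification of a unital graded algebra $\underline K$.

Let $a,b$ run over the objects chosen in Theorem~\ref{thm1}. For a finite complex $U$ we have $\sum_i\chi(\Sym^iU)z^i=(1-z)^{-\chi(U)}$. So by Corollary~\ref{cor:relations} the series $\sum[\PP_b^{(n)}]w^n$ and $\sum[\QQ_a^{(n)}]z^n$ satisfy the commutativity relations and \eqref{eq:heis}. Extend them multiplicatively from the basis to $L$. Relation \eqref{eq:heis} persists, because $(1-zw)^{-\chi(a,b)}$ is central and multiplicative in each of $a$ and $b$. We obtain a graded unital homomorphism
\[
\underline\pi\colon\underline H_\V\to\underline K,
\]
and $\pi$ is its idempotent modification.

\section{The categorical Fock space}\label{sec:fock}

This section uses only that $\V$ has finite morphism complexes and a homotopy Serre functor.

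\subsection{The representation on modules: the generators}

An $\sym$-module is a sequence of modules over the categories $\sym^N\V$. Let $Q_a$ be restriction of $\sym$-modules along $x\mapsto ax$. Its left and right adjoints $P_a$ and $R_a$ send $E$ to the modules $x\mapsto E\otimes_\sym\sym(x,a-)$ and $x\mapsto\Hom_\sym(\sym(a-,x),E)$. By \eqref{eq:laplace} and the Yoneda lemma,
\begin{equation}\label{eq:PQR}
\begin{aligned}
(Q_aE)(x)&=E(ax),\\
(P_aE)(x)&=\textstyle\bigoplus_i\V(x_i,a)\otimes E(x\setminus i),\\
(R_aE)(x)&=\textstyle\bigoplus_i\Hom_\kk\bigl(\V(a,x_i),E(x\setminus i)\bigr).
\end{aligned}
\end{equation}
Thus $(P_aE)(x)$ has one summand for each letter of $x$. A morphism $x'\to x$ with underlying bijection $\sigma$ maps the summand of $\sigma(i)$ to the summand of $i$. The unit $E\to Q_aP_aE$ sends $e$ to $\id_a\otimes\, e$ in the summand of the first letter.

We represent $\PP_a,\QQ_a,\RR_a$ by these functors, and the cups and caps by the units and counits. The dots on $Q$ and the crossing $s\colon E(bax)\to E(abx)$ are given by the action of $\sym$ on $E$. The other dots are defined as mates; explicitly, $P_\alpha$ is composition with $\alpha$ in \eqref{eq:PQR}. Then \ref{R1} and \ref{R2} hold by construction.

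In $(Q_aP_bE)(x)=(P_bE)(ax)$, separate the summand of the first letter from the others:
\begin{equation}\label{eq:leibniz}
Q_aP_bE=\bigl(\V(a,b)\otimes E\bigr)\oplus P_bQ_aE.
\end{equation}
This is a decomposition of modules, since a morphism $\id_a\otimes f$ matches the first letter with itself.

\begin{Lemma}\label{lem:leibniz}
The two inclusions in \eqref{eq:leibniz} are $\psi$ and $t$. In particular, \eqref{eq:mackey} acts by an isomorphism.
\end{Lemma}

\begin{proof}
For $\psi$ this follows from the formula for the unit. The transpose of $t$ under $P_b\dashv Q_b$ is $(sP_b)\circ(Q_a\eta)$. It sends $e\in E(ax)$ to $\id_b\otimes\, e$ in the summand of the letter $b$ in $(P_bE)(abx)$. So does the transpose of the second inclusion.
\end{proof}

Relation \eqref{eq:Z1} now dictates the last generator. We \emph{define} $\zeta_a\colon Q_aP_{Sa}E\to E$ to be $\Tr\otimes\id$ on the first summand of \eqref{eq:leibniz} and zero on the second, and we let $\star_a\colon P_{Sa}\to R_a$ be its transpose.

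\subsection{The representation on modules: the relations}

\begin{Proposition}\label{prop:strict}
These assignments define a strict DG action of $\bH'_\V$ on the categories of $\sym^N\V$-modules. Each $\star_a$ acts by quasi-isomorphisms.
\end{Proposition}

\begin{proof}
Only \eqref{eq:Z2} and \eqref{eq:Z3} remain to be checked. Both sides of \eqref{eq:Z2} vanish on all summands of $(P_{Sa}E)(bx)$ except that of the letter $b$. On this summand, $\V(b,Sa)\otimes E(x)$, they agree by \eqref{eq:trace}.

The left side of \eqref{eq:Z3} is
\[
(P_{Sa}Q_bE)(ax)\xrightarrow{\ t\ }(P_{Sa}E)(bax)\xrightarrow{\ s\ }(P_{Sa}E)(abx)\xrightarrow{\ \zeta_a\ }E(bx).
\]
The first two maps send the summand of each letter to the summand of the same letter. On the summand $\V(a,Sa)\otimes E(bx)$ of the letter $a$ they are the identity. So the composite is $\Tr\otimes\id$ on this summand and zero on the others, which is the definition of $\zeta_aQ_b$.

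Finally, $\star_a$ sends $u\in(P_{Sa}E)(x)$ to the map $g\mapsto\zeta_a(u\cdot g)$ on $\sym(a-,x)$. Let $u=\beta\otimes e$ lie in the summand of the letter $i$, and let $g\colon a\,(x\setminus j)\to x$ be given by $\alpha\in\V(a,x_j)$. Then $\zeta_a(u\cdot g)$ is zero for $j\ne i$, and for $j=i$ it is $\Tr(\beta\circ\alpha)e$ with the Koszul sign. Thus $\star_a$ is the direct sum of the maps
\begin{equation}\label{eq:star}
\V(x_i,Sa)\otimes E(x\setminus i)\longrightarrow\Hom_\kk\bigl(\V(a,x_i),E(x\setminus i)\bigr)
\end{equation}
induced by the Serre pairing. These are quasi-isomorphisms, because the morphism complexes of $\V$ are finite and the pairing is perfect on cohomology.
\end{proof}

\subsection{From modules to $\bF_\V$}

Let $\bM(M,N)$ be the DG category of $\sym^M\V$-$\sym^N\V$-bimodules $B$ which are left h-flat and right perfect. Equivalently, $-\otimes B$ preserves acyclic modules and perfect modules. Tensor product makes $\bM$ a DG bicategory, and the acyclic bimodules form an ideal in it.

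\begin{Definition}[{\cite[\S\S4.4 and 7.2]{GKL}}]
The \emph{categorical Fock space} $\bF_\V$ is the perfect hull of the quotient of $\bM$ by the acyclic bimodules.
\end{Definition}

Both steps are instances of Proposition~\ref{prop:extend}. Every bimodule has an h-projective resolution, and such a resolution is left h-flat. So $H^0$ of the quotient is the derived category of right perfect bimodules. Its idempotents split, so it is also $H^0\bF_\V(M,N)$. Composition is the derived tensor product.

A $1$-morphism $X\colon M\to N$ of $\bH'_\V$ acts on modules, and so defines a bimodule $X(h)\colon y\mapsto Xh_y$. There is a natural map
\begin{equation}\label{eq:compare}
E\otimes_{\sym^M\V}X(h)\longrightarrow XE,\qquad e\otimes\xi\mapsto X(e)(\xi),
\end{equation}
where $e\in E(y)=\Hom(h_y,E)$ and $\xi\in Xh_y$.

\begin{Lemma}\label{lem:bimodule}
The map \eqref{eq:compare} is a quasi-isomorphism for every $E$, and $X(h)$ lies in $\bM(M,N)$.
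\end{Lemma}

\begin{proof}
Each $\V(a,b)$ is homotopy equivalent to a finite-dimensional graded space. By \eqref{eq:PQR} and induction on the length of $X$, each DG functor $E\mapsto(XE)(x)$ is therefore homotopy equivalent to a finite sum of shifts of evaluation functors $E\mapsto E(y)$. An evaluation functor preserves acyclicity, and for it the analogue of \eqref{eq:compare} is the Yoneda isomorphism. Hence $X$ preserves acyclicity and \eqref{eq:compare} is a quasi-isomorphism.

It remains to see that $X$ preserves perfect modules. For $P_a$ and $Q_a$ this follows from
\[
P_ah_y=h_{ay},\qquad Q_ah_y=\textstyle\bigoplus_i\V(a,y_i)\otimes h_{y\setminus i}.
\]
For $R_a$ it then follows from the quasi-isomorphism $\star_a$.
\end{proof}

\begin{Theorem}\label{thm:Phi}
The assignment $X\mapsto X(h)$ extends to a homotopy strong $2$-functor $\Phi\colon\bH_\V\to\bF_\V$.
\end{Theorem}

\begin{proof}
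The bimodule $\one(h)$ is the diagonal. Taking $E=Yh_y$ in \eqref{eq:compare} gives maps $Y(h)\otimes X(h)\to(XY)(h)$, natural in $X$ and $Y$. They are unital and associative because $X$ preserves identities and composition. They are quasi-isomorphisms by Lemma~\ref{lem:bimodule}. So we have a homotopy strong $2$-functor $\bH'_\V\to\bF_\V$, and Proposition~\ref{prop:extend}(a) extends it to $\hperf\bH'_\V$.

On homotopy categories the extension is exact. In particular it respects finite sums and shifts, and hence tensor products with finite complexes. By Lemma~\ref{lem:leibniz} and Proposition~\ref{prop:strict} it inverts \eqref{eq:mackey} and $\star_a$. So it vanishes on their cones and, being homotopy strong, on the ideal they generate. Now apply Proposition~\ref{prop:extend}(b).
\end{proof}

\subsection{The additive case}

Let $\V$ be a $\Hom$-finite graded category, closed under shifts, with a Serre functor $S$. The calculus of \cite[Ch.~3]{GKL} is that of Section~\ref{sec:H} with $\RR_a=\PP_{Sa}$ and $\star_a=\id$, and with one more relation:
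\begin{equation}\label{eq:extra}
t\circ t'+\sum_\ell\psi(\beta_\ell)\circ\zeta_a\circ(\QQ_a\PP_{\beta_\ell^\vee})=\id_{\QQ_a\PP_b}.
\end{equation}
Here $\beta_\ell\in\V(a,b)$ and $\beta_\ell^\vee\in\V(b,Sa)$ are bases with $\Tr(\beta_k^\vee\circ\beta_\ell)=\delta_{k,\ell}$. To define $t'$ one writes $b$ as $Sc$, using that $S$ is an equivalence. The additive Heisenberg $2$-category $\bH^{\mathrm{add}}_\V$ is obtained by adjoining finite sums and splitting idempotents.

\begin{Theorem}\label{thm:additive}
The $2$-category $\bH^{\mathrm{add}}_\V$ acts on the Karoubi envelopes of the categories of $\SG_N$-equivariant objects in the additive hulls of $\V^{\otimes N}$.
\end{Theorem}

For $N=0$ this category is understood to be that of finite-dimensional graded spaces.

\begin{proof}
Give $\V$ the zero differential. The maps \eqref{eq:star} are now isomorphisms, and we use them to identify $R_a$ with $P_{Sa}$. By Proposition~\ref{prop:strict}, only \eqref{eq:extra} needs checking.

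The sum in \eqref{eq:extra} is the projection onto the first summand of \eqref{eq:leibniz}. We have $t'\circ t=\id$ by \ref{R5}. The transpose of $t'\circ\psi(\alpha)$ is $(Q_a\zeta_c)\circ(sP_{Sc})\circ(Q_c\psi(\alpha))$. This vanishes, because the first two maps land in the summand of the letter $a$ in $(P_{Sc}E)(cax)$, which $\zeta_c$ kills. So $t\circ t'$ is the projection onto the second summand, and \eqref{eq:extra} holds.

By the Yoneda lemma, the equivariant objects are the graded $\sym^N\V$-modules whose restriction to $\V^{\otimes N}$ is a finite sum of shifted representables. By \eqref{eq:PQR}, $P_a$ and $Q_a$ preserve this condition. The action therefore restricts to the equivariant objects, and it extends to Karoubi envelopes by their universal property.
\end{proof}

\section{Structure of the categorical Fock space}\label{sec:last}

We return to the smooth and proper case. A $1$-morphism $X\colon M\to N$ of $\bH_\V$ acts by the exact functor $E\mapsto XE=E\otimes^{\mathbf L}\Phi(X)$ from $\Dc(\sym^M\V)$ to $\Dc(\sym^N\V)$. This is composition in $\bF_\V$, since $H^0\bF_\V(0,M)=\Dc(\sym^M\V)$.

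\subsection{Numerical Grothendieck groups}

\begin{Proposition}\label{prop:cyclic}
This action makes $\Lambda$ a graded unital $\underline K$-module, and $\Lambda=\underline K\cdot1$.
\end{Proposition}

\begin{proof}
The functor $X$ has the right adjoint $\RHom(\Phi(X),-)$. This adjoint sends perfect modules to modules with finite values, which are perfect by \S\ref{ssec:smooth}. By adjunction $X$ preserves $\ker\chi$. So the Grothendieck groups of $\bH_\V$ act on $\Lambda$.

Let $E\cdot E'$ denote the extension of concatenation to perfect modules. We claim that
\begin{equation}\label{eq:product}
\PP_EE'\cong E\cdot E'\cong E'\cdot E,\qquad\RHom(E',\QQ_EG)\cong\RHom(E\cdot E',G).
\end{equation}
Each term is a quasi-functor of its arguments. For $E=h_x$, $E'=h_y$ and $G=h_z$, the first three terms are $h_{xy}\cong h_{yx}$ and the last two are $\sym(xy,z)$, naturally in the words. So \ref{U1} proves the claim.

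Suppose that $[E]\in\ker\chi$. Then $[\PP_EE']=[\PP_{E'}E]$ lies in $\ker\chi$, by the first paragraph applied to $X=\PP_{E'}$. It follows that $\chi(E',\QQ_EG)=\chi(\PP_EE',G)=0$ for all $E'$ and $G$. Thus $[\PP_E]$ and $[\QQ_E]$ act on $\Lambda$ by zero, and the action descends to $\Knum(\bH_\V,\kk)$. An element of $\underline K$ acts on the $N$th summand of $\Lambda$ through its copy with source $N$.

Finally, \eqref{eq:product} gives $[\PP_E]\cdot1=[E]$ for every $E$, so $1$ generates $\Lambda$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The map $\pi$ was constructed in \S\ref{ssec:K}. The algebra $\underline K$ is non-zero, since it has the non-zero unital module $\Lambda$. As $\underline H_\V$ is simple, $\underline\pi$ is injective. So is $\pi$, which is a direct sum of graded components of $\underline\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
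The actions are given by Theorems~\ref{thm:Phi} and~\ref{thm:additive} and Proposition~\ref{prop:cyclic}. For $n>0$ the element $q_a^{(n)}$ lowers degree, so it kills $1\in\Lambda$. Acting on $1$ therefore defines a graded module map $\phi\colon F_\V\to\Lambda$ with image $\underline\pi(\underline H_\V)\cdot1$. It is non-zero and $F_\V$ is irreducible, so it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If $\pi$ is surjective, then the image of $\phi$ is $\underline K\cdot1=\Lambda$. So $\phi$ is an isomorphism. By Lemma~\ref{lem:weyl}, the two sides of the stated formula are then free abelian groups of the same finite rank.
\end{proof}

\end{document}
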